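\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\lsize}{ls}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The complexity of the lattice size in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the smallest standard simplex containing a unimodular copy of a given lattice polytope in $\R^n$ can be found in polynomial time if $n \leq 3$, and that this problem is NP-hard for every fixed $n \geq 4$. For the cube in place of the simplex we give a polynomial time algorithm for $n \leq 5$ and prove NP-hardness for every fixed $n \geq 12$.\\

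\noindent \emph{MSC2020:} Primary 52B20, Secondary 11H06, 68Q17, 90C10
\end{abstract}

\section{Introduction}

Let $\Delta \subset \R^n$ be an $n$-dimensional lattice polytope, and write
\[ \Sigma = \conv\{0, e_1, \dots, e_n\}, \qquad \square = [0,1]^n. \]
For $X \in \{\Sigma, \square\}$ the \emph{lattice size} $\lsize_X(\Delta)$ is the least integer $d$ such that $dX$ contains the image of $\Delta$ under an affine automorphism of $\Z^n$. If $\Delta$ is the Newton polytope of a Laurent polynomial $f$, then $\lsize_\Sigma(\Delta)$ is the lowest degree of a polynomial obtained from $f$ by an invertible monomial substitution and multiplication by a monomial. The number $\lsize_\square(\Delta)$ plays the same role for the largest partial degree. This article is about the cost of computing these invariants. Throughout, $n$ is fixed, and $\Delta$ is given as the convex hull of a list of lattice points written in binary.

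For $n = 2$ the problem goes back to Schicho \cite{schicho}. It was solved by Castryck and Cools \cite{CC}, who introduced the terminology and obtained both lattice sizes by repeatedly passing to the convex hull of the interior lattice points. Harrison, Soprunova and Tierney \cite{HST,HS} then found a faster method: in the plane, both invariants can be read off from a basis that is reduced with respect to the width of $\Delta$. For $\lsize_\square$ this extends to $n = 3$ \cite{HS}. For $\lsize_\Sigma$ it does not. Alajmi and Soprunova \cite{AS} showed that reduced bases still suffice for empty polytopes in $\R^3$, but that they can fail already for polytopes of lattice width one. In higher dimension, $\lsize_\Sigma$ has been determined for a special family of simplices \cite{ACKS}.

To our knowledge it has remained open whether $\lsize_\Sigma$ can be computed in polynomial time for $n = 3$, and whether either invariant can be for any $n \geq 4$. The lattice width, and integer programming in general \cite{lenstra}, are tractable in every fixed dimension, so one might expect the same here. Our main result settles the question for the simplex in all dimensions:

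\begin{theorem} \label{mainsigma}
\begin{itemize}
\item[(i)] If $n \leq 3$ then $\lsize_\Sigma(\Delta)$, along with a transformation attaining it, can be computed in polynomial time.
\item[(ii)] For each fixed $n \geq 4$ it is NP-complete to decide, given $\Delta$ and $d$, whether $\lsize_\Sigma(\Delta) \leq d$. This holds even if $\Delta$ has at most $5 \cdot 2^{n-2}$ vertices.
\end{itemize}
\end{theorem}

\noindent Thus the degree of a sparse Laurent polynomial in three variables can be minimized efficiently under monomial substitutions, while in four variables this is NP-hard for polynomials with at most twenty terms. As an illustration, for integers $2 \leq X_0 \leq X_1$ and $T \geq 2$, Proposition~\ref{divisibility} gives five rectangles in $\R^4$ such that the lattice size of their convex hull reveals whether $T-1$ or $T+1$ has a divisor between $X_0$ and $X_1$.

For the cube the transition occurs later, and we do not locate it exactly:

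\begin{theorem} \label{mainsquare}
\begin{itemize}
\item[(i)] If $n \leq 5$ then $\lsize_\square(\Delta)$, along with a transformation attaining it, can be computed in polynomial time.
\item[(ii)] For each fixed $n \geq 12$ it is NP-complete to decide, given $\Delta$ and $d$, whether $\lsize_\square(\Delta) \leq d$.
\end{itemize}
\end{theorem}

\noindent Equivalently, this concerns the problem of finding a basis of $\Z^n$ whose longest vector is as short as possible, for a polyhedral norm that is part of the input. For the Euclidean norm that problem is known to be NP-hard when $n$ is allowed to grow \cite{BS}.

The proof of Theorem~\ref{mainsigma} has a parallel in \cite[\S3]{CC}. There the search through the infinite unimodular group is avoided by first positioning a \emph{core} of the polygon, and then determining what the surrounding \emph{skin} adds. The core is the interior polygon, and the exceptional cases are those where it has a long edge or is a rectangle. We let the core be a lower-dimensional slice of $\Delta$. In Section~\ref{section_sigma} it is a long segment. The skin then poses a planar problem, which we solve by separating the boundary of a polygonal region from its interior lattice points. In Section~\ref{section_hard} the core is a square, or more generally a cube. A square fits into an optimal triangle in just four ways \cite{CC}, and this rigidity allows us to encode a divisibility question in the skin. The algorithm for $\lsize_\square$ is given in Section~\ref{section_square}.

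\section{Basic facts on the lattice size} \label{section_basic}

For $u \in \R^n$ put
\[ h(u) = \max_{p \in \Delta} \langle u, p \rangle \qquad \text{and} \qquad \omega(u) = h(u) + h(-u). \]
The function $h$ is subadditive and positively homogeneous, and the width $\omega$ is a norm. A \emph{superbase} is a tuple $U = (u_0, \dots, u_n)$ of vectors that generate $\Z^n$ and sum to zero. Any $n$ of them then form a basis. We set $\cost(U) = h(u_0) + \dots + h(u_n)$. The same notation will be used for polytopes with rational vertices. The following description is essentially the one used in \cite{HST,HS}.

\begin{lemma} \label{costlemma}
The number $\lsize_\Sigma(\Delta)$ is the minimal cost of a superbase, and $\lsize_\square(\Delta)$ is the minimum of $\max_i \omega(u_i)$ over all bases $u_1, \dots, u_n$ of $\Z^n$. For each superbase $U$ and each $I \subset \{0, \dots, n\}$ one has
\begin{equation} \label{costbounds}
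\omega\Big( \sum_{i \in I} u_i \Big) \leq \cost(U) \leq \omega(u_1) + \dots + \omega(u_n).
\end{equation}
\end{lemma}

\noindent \textsc{Proof.} An affine automorphism of $\Z^n$ has components $a_i - \langle u_i, \cdot \rangle$, with $a_i \in \Z$ and $u_1, \dots, u_n$ a basis. Put $u_0 = -u_1 - \dots - u_n$. The image of $\Delta$ lies in $d\Sigma$ if and only if $a_i \geq h(u_i)$ for all $i \geq 1$ and $a_1 + \dots + a_n + h(u_0) \leq d$. This proves the first claim, and the second is similar. Both inequalities in (\ref{costbounds}) follow from the subadditivity of $h$. \hfill $\blacksquare$\\

A basis or superbase showing that $\lsize_X(\Delta) \leq d$ will be called a \emph{witness}. All vectors $u$ of a witness satisfy $\omega(u) \leq d$. In particular $|\langle u, p_i - p_0 \rangle| \leq d$ for any $n+1$ affinely independent vertices $p_0, \dots, p_n$ of $\Delta$, so a witness has polynomial size. Hence both decision problems belong to NP. The same bound shows that they can be solved in time polynomial in $d$ and the input size, so the binary encoding is essential for our hardness results. By binary search, parts (i) of our theorems amount to finding a witness for a given $d$, or concluding that there is none.

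\begin{lemma} \label{reduced}
There is a constant $\gamma \geq 1$, depending only on $n$, with the following property. Given an $n$-dimensional rational polytope, one can find in polynomial time a basis $b_1, \dots, b_n$ of $\Z^n$ whose widths $\lambda_i = \omega(b_i)$ satisfy $\lambda_1 \leq \dots \leq \lambda_n$ and
\begin{equation} \label{reducedineq}
|x_j| \, \lambda_j \leq \gamma \, \omega(x_1b_1 + \dots + x_nb_n) \qquad \text{for all $x \in \R^n$ and all $j$.}
\end{equation}
\end{lemma}

\noindent \textsc{Proof.} Choose vertices $p_0, \dots, p_n$ spanning a simplex of maximal volume. By Cramer's rule the polytope lies in $p_0 + \sum_i [-1,1] \cdot (p_i - p_0)$. So up to factors depending only on $n$, the norm $\omega$ agrees with the Euclidean norm $|u| = (\sum_i \langle u, p_i - p_0 \rangle^2)^{1/2}$. For the latter, the LLL algorithm \cite{LLL} produces a basis such that $\prod_i |b_i|$ is at most $2^{n(n-1)/4}$ times the covolume. Cramer's rule and Hadamard's inequality then give $|x_j| \, |b_j| \leq 2^{n(n-1)/4} |\sum_i x_ib_i|$. It remains to sort the $b_i$ by width. \hfill $\blacksquare$\\

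In Sections~\ref{section_sigma} and~\ref{section_square} we fix such a basis for $\Delta$, and coordinates will refer to it. We make repeated use of Lenstra's theorem \cite{lenstra}: an integer solution to a system of rational linear inequalities in a fixed number of unknowns can be found in polynomial time, if there is one. Note that $\omega(u) \leq d$ and $\cost(U) \leq d$ are each equivalent to polynomially many linear inequalities. The only non-linear requirement on a witness is that its determinant be $\pm 1$.

\begin{lemma} \label{linearcase}
Let $n \geq 2$ and fix a constant $C$. If $d \leq C\lambda_2$ then for both $X = \Sigma$ and $X = \square$ one can find a witness in polynomial time, if there is one.
\end{lemma}

\noindent \textsc{Proof.} By (\ref{reducedineq}) all coordinates of the vectors of a witness, except the first, are at most $\gamma C$ in absolute value. We run through the boundedly many possibilities. For each of these $\det(u_1, \dots, u_n)$ is a linear function of the first coordinates, so Lenstra's theorem applies. \hfill $\blacksquare$\\

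Since both lattice sizes are at most $n\lambda_n$, this takes care of $n = 2$. The case $n = 1$ is trivial.

\section{An algorithm for $\lsize_\Sigma(\Delta)$ in dimension three} \label{section_sigma}

We need two auxiliary lemmas. The first says that Lenstra's branching method can accommodate one coprimality condition. It relies on Iwaniec's bound for Jacobsthal's function \cite{iwaniec}: there is an absolute constant $C_0$ such that for every $g \geq 1$, any $\lceil C_0 \log^2(2g) \rceil$ consecutive integers include one that is coprime to $g$. By the Chinese remainder theorem, they then also include an integer that avoids one prescribed residue class modulo each prime dividing $g$.

\begin{lemma} \label{primitive}
Fix $N$. Given a rational polytope $P \subset \R^N$ and an affine map $f : \Z^N \rightarrow \Z^2$, one can find in polynomial time a point $x \in P \cap \Z^N$ for which $f(x)$ is primitive, if there is one.
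\end{lemma}

\noindent \textsc{Proof.} We use induction on $N$, the case $N = 0$ being trivial. The part of $P$ on a given rational hyperplane can be handled by the induction hypothesis, after parametrizing the lattice points of that hyperplane. In particular we can assume that $\dim P = N$.

Write $f(x) = a_0 + x_1a_1 + \dots + x_Na_N$ with $a_i \in \Z^2$. If some prime divides all the $a_i$ then there is no solution. If the $a_i$ span a line then $f$ is an integral affine function $\phi$ times a primitive vector, and we can solve $\phi(x) = \pm 1$ by Lenstra's theorem. So assume that $f$ is \emph{good}, by which we mean that the $a_i$ span $\R^2$ and are not all divisible by the same prime. This property is invariant under affine automorphisms of $\Z^N$. Let $H \geq 1$ bound the absolute values of the components of $f$ on $P$, and put $M = \lceil C_0 \log^2(8H^2) \rceil$.

We claim that every unimodular copy of $\{0, \dots, 2M\}^N$ inside $P$ contains a solution. We can assume that it is the standard copy and that $a_1 \neq 0$. The entries of all $a_i$ are then at most $2H$ in absolute value.
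\begin{itemize}
\item Suppose that $N \geq 2$, and consider the restriction of $f$ to $x_N = t$. Let $g \leq 2H$ be the greatest common divisor of the entries of $a_1, \dots, a_{N-1}$. A prime dividing $g$ does not divide both $a_0$ and $a_N$, so it divides $a_0 + ta_N$ for at most one residue class of $t$. Hence for at least two values $t \in \{0, \dots, 2M\}$ no prime divides all coefficients of the restriction. For at most one value of $t$ do these coefficients fail to span $\R^2$. So some restriction is good, and we continue with $N - 1$ variables.
\item Suppose that $N = 1$. Then $g = |\det(a_0,a_1)|$ satisfies $1 \leq g \leq 4H^2$. A prime dividing $a_0 + ta_1$ must divide $g$, and it determines the residue class of $t$. So $a_0 + ta_1$ is primitive for some $t \in \{0, \dots, 2M\}$.
\end{itemize}
This proves the claim.

Now apply Lemma~\ref{reduced} to $P$. By (\ref{reducedineq}) the width of $P$ along $\sum_i x_ib_i$ is at least $\lambda_1 \sum_i |x_i| / (N\gamma)$. So in the dual basis, $P - P$ contains a cube of side $2\lambda_1/(N\gamma)$. If the centroid of $P$ is moved to the origin then $-P \subset NP$, so $P$ contains a translate of $(P-P)/(N+1)$. Thus if $\lambda_1 \geq N(N+1)\gamma(M+1)$, then $P$ contains a grid as in the claim. We locate it by Lenstra's theorem and try all of its points. Otherwise $P \cap \Z^N$ is covered by $O(M)$ hyperplanes of the form $\langle b_1, x \rangle = \text{constant}$, and we apply the induction hypothesis to each. \hfill $\blacksquare$\\

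The second lemma is planar. Let $\Gamma$ be a two-dimensional lattice polygon with support function $h$, and let $\sigma$ be the normal cone at one of its vertices, so that $h$ is linear on $\sigma$. The \emph{sail} of $\sigma$ is the region
\[ S = \conv \left( \sigma \cap \Z^2 \setminus \{0\} \right). \]
It is the integer hull of a rational polyhedron, so its vertices can be listed in polynomial time \cite{harvey}. It has two unbounded edges, which lie on the rays of $\sigma$. If $e, e'$ are consecutive lattice points on the bounded edges, then $\conv\{0,e,e'\}$ contains no further lattice points, so $e,e'$ is a basis of $\Z^2$. The cones spanned by these bases cover $\sigma$.

By a \emph{splitting} of a primitive vector $w$ we mean a basis $u,v$ of $\Z^2$ with $u + v = w$. We wish to minimize $h(u) + h(v)$, which is at least $h(w)$. The answer depends on whether $w$ survives when the boundary of $S$ is peeled off.

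\begin{lemma} \label{sail}
Let $w \in \sigma$ be primitive. Then one of the following holds:
\begin{itemize}
\item[(a)] $w$ is a vertex of $S$;
\item[(b)] $w$ lies in the relative interior of a bounded edge of $S$, and the minimum of $h(u) + h(v)$ is attained by a splitting in which $v$ is a primitive direction vector of that edge;
\item[(c)] $w$ lies in the interior of $S$.
\end{itemize}
In case (c) there is a splitting with $h(u) + h(v) = h(w)$.
\end{lemma}

\noindent \textsc{Proof.} The only primitive point on an unbounded edge is its vertex. So if we are not in case (a) or (c), then $w$ lies in the relative interior of a bounded edge, say with primitive direction $\delta$. Then $w \pm \delta \in \sigma$ and $\det(w,\delta) = \pm 1$. After interchanging $u$ and $v$ and changing the sign of $\delta$ if needed, any splitting reads
\[ u = \delta + tw, \qquad v = -\delta - (t-1)w, \qquad t \geq 1. \]
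Linearity on $\sigma$ gives $h(u) = h(w + \delta) + (t-1)h(w)$, and subadditivity gives $h(v) + (t-1)h(w) \geq h(-\delta)$. So the splitting $w + \delta, -\delta$ is at least as good, and (b) holds.

In case (c) write $w = \alpha e + \beta e'$ with $e,e'$ as above and $\alpha, \beta \geq 0$. Because $w$ is primitive and differs from $e$ and $e'$, the integers $\alpha,\beta$ are positive and coprime. Choose $0 \leq \alpha' < \alpha$ such that $\beta' = (1 + \alpha'\beta)/\alpha$ is an integer. Then $0 < \beta' \leq \beta$. So $u = \alpha'e + \beta'e'$ and $v = w - u$ form a splitting inside $\sigma$, where $h$ is linear. \hfill $\blacksquare$\\

\noindent \textsc{Proof of Theorem~\ref{mainsigma}(i).} Let $n = 3$. By (\ref{costbounds}) we can assume that $d \leq 3\lambda_3$. If $\lambda_3 \leq 3\gamma\lambda_2$ then Lemma~\ref{linearcase} applies, so suppose that $\lambda_3 > 3\gamma\lambda_2$. Write $W = \Z b_1 + \Z b_2$ and
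\[ \ell = \min \{ \, \omega(b_3 + x) \, | \, x \in W \otimes \R \, \}. \]
Geometrically, $\ell$ is the length of the core: the longest segment in $\Delta$ on which $b_1$ and $b_2$ are constant. By (\ref{reducedineq}) we have $\ell \geq \lambda_3/\gamma > 3\lambda_2$.

Rounding an optimal $x$ gives a vector $b \in b_3 + W$ with $\omega(b) \leq \ell + \lambda_2$. Applying (\ref{costbounds}) to the basis $b_1,b_2,b$ we find
\[ \lsize_\Sigma(\Delta) \leq \ell + 3\lambda_2 < 2\ell. \]
On the other hand, if the positive third coordinates in a superbase add up to $k$, then by (\ref{costbounds}) its cost is at least $k\ell$. So in an optimal superbase the third coordinates are $1,-1,0,0$, up to order. In other words it has the form
\[ (b_3 + x, \ -b_3 - x - w, \ u, \ v), \]
where $x \in W$ and $u,v$ is a splitting of a primitive vector $w \in W$. Conversely, every such tuple is a superbase. Its cost is
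\[ G(x,w) + h(u) + h(v), \qquad \text{where } G(x,w) = h(b_3 + x) + h(-b_3 - x - w). \]

The restriction of $h$ to $W \otimes \R$ is the support function of a two-dimensional lattice polygon $\Gamma$, namely a projection of $\Delta$. For each vertex of $\Gamma$ we compute the corresponding sail $S$, and we carry out the following searches.
\begin{itemize}
\item[(a)] For each vertex $e$ of $S$ we look for a witness with $w = e$. The condition $\det(u,e) = \pm 1$ is linear, so Lenstra's theorem applies.
\item[(b)] For both primitive direction vectors $\delta$ of each bounded edge of $S$ we look for a witness with $v = \delta$. Again the determinant condition is linear.
\item[(c)] We look for $x,w \in W$ such that $w$ is primitive, lies in the interior of $S$, and satisfies $G(x,w) + h(w) \leq d$. A lattice point is interior to $S$ if and only if it satisfies the primitive edge inequalities of $S$ shifted inwards by $1$. Moreover $G(x,w) + h(w) \leq d$ implies $\omega(w) \leq d$ and $\omega(b_3 + x) \leq d$. So apart from primitivity, the conditions define a rational polytope in $\R^4$, and Lemma~\ref{primitive} applies. If a solution is found then by Lemma~\ref{sail} there is a witness with this $w$, which we recover as in (a).
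\end{itemize}
There are polynomially many searches, and each successful one yields a witness. Conversely, suppose that $\lsize_\Sigma(\Delta) \leq d$ and take an optimal superbase. Its vector $w$ lies in some normal cone of $\Gamma$, and Lemma~\ref{sail} shows that one of the searches for that cone succeeds. \hfill $\blacksquare$

\section{An algorithm for $\lsize_\square(\Delta)$ in dimension at most five} \label{section_square}

In the case of the cube we will divide out the very short vectors. This reduces the problem to a statement about finite sets that contain the interior lattice points of their convex hull. We write $\|t\|_\Z$ for the distance from $t \in \R$ to the nearest integer.

\begin{lemma} \label{containsbasis}
Let $m \leq 3$ and let $A = -A$ be a finite generating set of $\Z^m$. If $A$ contains all lattice points in the interior of $\conv A$, then $A$ contains a basis of $\Z^m$.
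\end{lemma}

\noindent \textsc{Proof.} After adjoining $\pm e_{m+1}, \dots, \pm e_3$ we can assume that $m = 3$. Let $|\cdot|$ be the norm with unit ball $\conv A$, and call a lattice vector $a$ \emph{short} if $|a| < 1$. Short vectors belong to $A$. We distinguish two cases.

\begin{itemize}
\item Suppose that there are two independent short vectors. Among the pairs of short vectors that span the same plane, choose $a,b$ with the smallest parallelogram. They form a basis for the lattice points of this plane. Indeed, otherwise there is a non-zero lattice vector $\alpha a + \beta b$ with $|\alpha|,|\beta| \leq 1/2$, which is short and yields a smaller parallelogram.

Extend $a,b$ to a basis of $\Z^3$. Because $A$ generates, some $g \in A$ has an odd third coordinate $k > 0$ in this basis. If $k = 1$ then we are done. If not, round the first two coordinates of $g/k$ to the nearest integers. As $k$ is odd, each moves by at most $(k-1)/(2k)$. The resulting lattice vector $g'$ satisfies
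\[ |g'| \leq \frac{1}{k} + \frac{k-1}{2k}\left( |a| + |b| \right) < 1, \]
so $a,b,g'$ is a basis contained in $A$.

\item Suppose that all short vectors lie on a line. If there is a non-zero short vector, fix a primitive one $g_1$ and put $F = \{0,2,3\}$. Otherwise put $F = \{0,1,2,3\}$. Choose the vectors $g_i \in A$ with $i \in F \setminus \{0\}$ such that $|\det(g_1,g_2,g_3)|$ is non-zero and minimal. Assume by contradiction that some $g_0 \in A$ is not an integral combination of $g_1,g_2,g_3$. Write
\[ c_0g_0 + c_1g_1 + c_2g_2 + c_3g_3 = 0 \]
with integers $c_l$ having no common factor and $c_0 \geq 2$. By minimality, each $c_i$ with $i \in F$ is zero or satisfies $|c_i| \geq c_0 \geq 2$.

Let $p$ be a prime dividing a non-zero $c_i$ with $i \in F$, and let $0 < j < p$. Let $r_l$ be the difference between $jc_l/p$ and a nearest integer. Then $y = \sum_l r_lg_l$ is a lattice vector, and $r_i = 0$. The three vectors $g_l$ with $l \neq i$ are independent, and the $r_l$ do not all vanish, so $y \neq 0$. If $g_1$ is short then $y$ is not on the line through $g_1$, because $g_1$ is primitive and $|r_1| \leq 1/2$. So $y$ is not short, and therefore
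\begin{equation} \label{residues}
\sum_{l \neq i} \| jc_l/p \|_\Z \geq 1,
\end{equation}
with strict inequality if $g_1$ is short and $p \nmid c_1$.

For $p = 2$ this says that at least two of the $c_l$ are odd. For odd $p$, a term with $p \nmid c_l$ has average $(p+1)/(4p)$ over $j$. So $p = 3$, no $c_l$ with $l \neq i$ is divisible by $3$, and equality holds in (\ref{residues}). In particular, in that case $g_1$ is not short.

It follows that at most one of the $c_l$ is odd.\begin{itemize}
\item If $g_1$ is short then $c_0,c_2,c_3$ are all even.
\item If not, then every odd $c_l$ is divisible by $3$, which happens for at most one $l$.
\end{itemize}
Moreover some $c_i$ with $i \in F$ is even and non-zero. In the first situation we can take $i = 0$, and in the second we use that at least two of the $c_l$ are non-zero. This contradicts (\ref{residues}) for $p = 2$. \hfill $\blacksquare$\\
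\end{itemize}

\noindent \textsc{Proof of Theorem~\ref{mainsquare}(i).} Let $2 \leq n \leq 5$. We define constants $\varepsilon_n, \dots, \varepsilon_2$ by downward recursion, starting from $\varepsilon_n = 1$. Given $\varepsilon_{k+1}$, consider the finitely many symmetric subsets $A \subset \Z^{n-k}$ that span $\R^{n-k}$ and have all coordinates at most $\gamma/\varepsilon_{k+1}$ in absolute value. Choose $0 < \theta_k < 1$ such that for each of them the interior lattice points of $\conv A$ lie in $(1 - \theta_k)\conv A$, and put $\varepsilon_k = 2\theta_k/k$.

If $\lambda_2 > \varepsilon_2 d$ then Lemma~\ref{linearcase} applies. Otherwise let $k \geq 2$ be maximal such that $\lambda_k \leq \varepsilon_k d$. If $k = n$ then $b_1, \dots, b_n$ is a witness. So let $k < n$, and let $\pi : \Z^n \rightarrow \Z^{n-k}$ drop the first $k$ coordinates. Put
\[ A = \{ \, \pi(u) \, | \, u \in \Z^n, \ \omega(u) \leq d \, \}. \]
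By (\ref{reducedineq}) and the maximality of $k$, the coordinates of the elements of $A$ are at most $\gamma/\varepsilon_{k+1}$ in absolute value. So we can compute $A$, along with a lift of each element, by boundedly many applications of Lenstra's theorem. If $A$ does not generate $\Z^{n-k}$ then there is no witness.

Suppose that it does, and let $y$ be an interior lattice point of $\conv A$. Then $y$ lifts to a real vector of width at most $(1 - \theta_k)d$. Rounding the first $k$ coordinates adds at most $k\lambda_k/2 \leq \theta_k d$ to the width, so $y \in A$. Because $n - k \leq 3$, Lemma~\ref{containsbasis} shows that $A$ contains a basis. The lifts of its elements, together with $b_1, \dots, b_k$, form a witness. \hfill $\blacksquare$

\section{Cases where the problem is hard} \label{section_hard}

Our starting point is a theorem of Manders and Adleman \cite{MA}: given positive integers $a,b,c$, it is NP-complete to decide whether $x^2 \equiv a \bmod b$ has a solution with $1 \leq x \leq c$. We first turn this into a question about multiples.

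\begin{lemma} \label{multiples}
From $a,b,c$ one can compute in polynomial time integers $2 \leq X_0 \leq X_1$ and $2 \leq T_0 < T_1$, with $X_0$ and $X_1$ even, such that:
\begin{itemize}
\item if the congruence has a solution in the given range, then some even $X \in [X_0,X_1]$ has a multiple in $[T_0,T_1]$;
\item if not, then no integer $X \in [X_0,X_1]$ has a multiple in $[T_0 - 1, T_1 + 1]$.
\end{itemize}
\end{lemma}

\noindent \textsc{Proof.} After replacing $(a,b,c)$ by $(4a,4b,2c)$ we can assume that $c$ and all solutions are even, and that the range is $2 \leq x \leq c$. Put
\[ r = c^3 + ac, \qquad E = b(2r + 2), \qquad T = (E^3 - aE)/b, \]
and let $[X_0,X_1] = [E+2,E+c]$ and $[T_0,T_1] = [T - r, T + r]$. For $X = E + x$ in the first interval and $Y \in \Z$ define
\[ \rho = bY - (E^2 - Ex + x^2 - a). \]
Because $b \mid E$, there is a $Y$ with $\rho = 0$ if and only if $x^2 \equiv a \bmod b$. From $(E + x)(E^2 - Ex + x^2) = E^3 + x^3$ we obtain
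\[ b(XY - T) = x^3 - ax + \rho X. \]
So $|XY - T| \leq r$ if $\rho = 0$, while $|XY - T| \geq (E - r)/b > r + 1$ if $\rho \neq 0$. \hfill $\blacksquare$\\

We now build a skin around a cube that asks this question. Let $n \geq 4$, and let $2 \leq X_0 \leq X_1$ and $2 \leq T_0 \leq T_1$ be any integers. Put $R = T_1$ and $s = X_1 + 2$. The rhombus
\[ Q = \{ \, q \in \R^2 \, | \, |q_1| + R|q_2| \leq 1 \, \} \]
has as its support function the norm $\|x\| = \max\{ |x_1|, |x_2|/R \}$. Consider the planar sets
\[ K_1 = [X_0,X_1] \times [T_0,T_1], \qquad K_2 = [1-s,s-1] \times [-2R,2R], \]
and $K_i = \{0\}$ for $3 \leq i \leq n-2$. Their support functions $h_i$ are smaller than $s$ on $Q$. Define
\[ \Pi = \left\{ \, (p,q) \in \R^{n-2} \times Q \ \middle| \ 0 \leq p_i \leq s - h_i(q) \text{ for all } i \, \right\}. \]
This is an $n$-dimensional polytope whose slice at $q = 0$ is the core $[0,s]^{n-2}$. Each $h_i$ is linear on the four quadrants, so $\Pi$ is the convex hull of the five boxes lying over the center and the vertices of $Q$. In particular $R\Pi$ is a lattice polytope with at most $5 \cdot 2^{n-2}$ vertices.

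\begin{proposition} \label{divisibility}
One has $\lsize_\Sigma(R\Pi) \leq R\left( (n-2)s + 1 \right)$ if and only if there are integers $X,T,Y$ with $(X,T) \in K_1$ and $XY - T = \pm 1$.
\end{proposition}

\noindent \textsc{Proof.} We compute costs with respect to $\Pi$, so the question is whether some superbase has cost at most $(n-2)s + 1$. Writing $t^+ = \max\{t,0\}$, the support function of $\Pi$ at $(y,x) \in \R^{n-2} \times \R^2$ is
\begin{equation} \label{supportPi}
h(y,x) = \max_{q \in Q} \Big( \langle x,q \rangle + \sum_i y_i^+ \left( s - h_i(q) \right) \Big).
\end{equation}

First suppose that $X,T,Y$ exist. Then $0 < Y \leq R$. Put $z = (X,T) \in K_1$ and $v = (1,Y)$, and note that $-z-v \in K_2$. Consider the $n+1$ vectors
\[ (0,v), \quad (e_1,z), \quad (e_2,-z-v), \quad (-e_2,0), \quad \Big( -e_1 - \sum_{i \geq 3} e_i, \, 0 \Big), \quad (e_i,0) \ \ (3 \leq i \leq n-2). \]
They sum to zero, and they generate $\Z^n$ because $\det(z,v) = \pm 1$. By (\ref{supportPi}) their $h$-values are $1,s,s,0,0,s,\dots,s$, as required.

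Conversely, let $u_j = (y^{(j)},x^{(j)})$ for $0 \leq j \leq n$ be a superbase of cost at most $(n-2)s + 1$. Taking $q = 0$ in (\ref{supportPi}) shows that this cost is at least $s \sum_i \sum_j (y^{(j)}_i)^+$. For each $i$ the integers $y^{(j)}_i$ sum to zero and do not all vanish. Since $s > 1$, exactly one of them equals $1$, exactly one equals $-1$, and the others are zero. We join the two indices in question by an edge labeled $i$. This gives a graph on $\{0, \dots, n\}$ whose incidence matrix has the $y^{(j)}$ as its rows. That matrix has rank $n-2$, so the graph is a forest with three components.

For a component $C$ let $z_C = \sum_{j \in C} x^{(j)}$. An integral combination of the $u_j$ lies in $\{0\} \times \Z^2$ if and only if its coefficients are constant on the components. So the three vectors $z_C$ generate $\Z^2$. As they sum to zero, any two of them form a basis.

Let $E(C)$ be the set of labels occurring in $C$, and let $K_C = \sum_{i \in E(C)} K_i$, the empty sum being $\{0\}$. Using the same $q$ in (\ref{supportPi}) for all $j \in C$, and then the minimax theorem, we find
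\[ \sum_{j \in C} h(u_j) \ \geq \ s \cdot \sharp E(C) + \max_{q \in Q} \min_{k \in K_C} \langle z_C - k, q \rangle \ = \ s \cdot \sharp E(C) + \dist(z_C,K_C), \]
where the distance is measured by $\| \cdot \|$. Therefore
\begin{equation} \label{threeterms}
\sum_C \dist(z_C,K_C) \leq 1.
\end{equation}
We make a case distinction.
\begin{itemize}
\item Suppose that the edges $1$ and $2$ lie in the same component. The other two components have $K_C = \{0\}$, and their vectors $z_C$ form a basis. One of these has a non-zero first coordinate, hence norm at least $1$, and the other has positive norm. This contradicts (\ref{threeterms}).
\item Suppose that they lie in different components. Let $z = (X,T)$ be the vector of the component containing edge $1$, and let $v$ be the vector of the component containing neither edge. Then $\dist(z,K_1) + \|v\| \leq 1$. Since $v \neq 0$ we have $\dist(z,K_1) < 1$, so $X \geq X_0 \geq 2$. Now $\det(z,v) = \pm 1$ shows that the first coordinate of $v$ is non-zero. Hence it equals $\pm 1$, and $z \in K_1$. Writing $v = \pm(1,Y)$ we get $XY - T = \pm 1$. \hfill $\blacksquare$\\
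\end{itemize}

\noindent \textsc{Proof of Theorem~\ref{mainsigma}(ii).} Membership in NP was noted in Section~\ref{section_basic}. Apply Proposition~\ref{divisibility} to the integers from Lemma~\ref{multiples}. If the congruence has a solution in the given range then some product $XY$ lies in $[T_0,T_1]$, and so does one of its neighbors $T = XY \pm 1$. If not, then no such $X,T,Y$ exist. \hfill $\blacksquare$\\

For the cube we need a symmetric body whose lattice points generate the lattice but do not include a basis. For Euclidean balls this phenomenon was discovered by Conway and Sloane \cite{CS}. The following polyhedral example is easy to verify. Let
\[ \mu = (2,3,3,4,4,5), \qquad L = \Z^6 / \Z\mu \cong \Z^5, \]
and let $g_1, \dots, g_6 \in L$ be the images of the standard basis vectors. If $g_i$ is omitted then the other five generate a subgroup of index $\mu_i > 1$.

\begin{lemma} \label{gadget}
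If $\xi \in \R^6$ satisfies $\sum_i |\xi_i| \leq 1$ and $\sum_i \xi_ig_i \in L \setminus \{0\}$, then $\pm\xi$ is a standard basis vector.
\end{lemma}

\noindent \textsc{Proof.} We have $\xi = x - t_0\mu$ for some $x \in \Z^6 \setminus \Z\mu$ and $t_0 \in \R$. The function $\phi(t) = \sum_i |x_i - t\mu_i|$ is convex and piecewise linear, with breakpoints $x_i/\mu_i$. A non-integral breakpoint is congruent modulo $\Z$ to one of
\[ \pm\tfrac12, \quad \pm\tfrac13, \quad \pm\tfrac14, \quad \pm\tfrac15, \quad \pm\tfrac25. \]
At these points $\phi(t) \geq \sum_i \| t\mu_i \|_\Z$, which equals $\frac32, \frac43, \frac54, \frac85, \frac75$, respectively. Since $\phi(t_0) \leq 1$, every breakpoint at which $\phi$ is minimal is an integer. At such a point $x - t\mu$ is a non-zero integral vector, so the minimum equals $1$ and $\pm(x - t\mu)$ is a standard basis vector. This cannot happen for two different integers $t$, because $\sum_i \mu_i > 2$. So the minimizer is unique, and it equals $t_0$. \hfill $\blacksquare$\\

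\noindent \textsc{Proof of Theorem~\ref{mainsquare}(ii).} It suffices to show that it is NP-hard to decide whether a symmetric $n$-dimensional lattice polytope $B$, with boundedly many vertices, contains a basis of the lattice. Indeed, let $k$ be a common denominator for the vertices of the polar body $B^\circ$, and let $\Delta = kB^\circ$. Then $\omega(u) \leq 2k$ if and only if $u \in B$. We can also assume that $n = 12$. For larger $n$ one takes the convex hull of $B$ and $\pm e_{13}, \dots, \pm e_n$, whose only new lattice points are these vectors.

Take $X_0,X_1,T_0,T_1$ from Lemma~\ref{multiples}. We work in the rank $12$ lattice $L \oplus L \oplus \Z^2$, and write $g_i$ and $g_i'$ for the generators of the two copies of $L$. Define planar sets
\begin{align*}
F_1 & = \{-1\} \times [0,T_1], & F_2 & = \{(1,0)\}, \\
F_1' & = [X_0/2,X_1/2] \times [T_0 - 1,T_1 - 1], & F_2' & = \{(0,1)\},
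\end{align*}
and $F_i = F_i' = \{0\}$ for $3 \leq i \leq 6$. Let $B$ be the convex hull of the $24$ sets $\pm(g_i + F_i)$ and $\pm(g_i' + F_i')$. Its linear span contains the vectors $(1,0)$ and $(1,2)$ of the summand $\Z^2$, by (\ref{tworelations}) below, and it surjects onto the span of $L \oplus L$. So $B$ is full-dimensional.

By Lemma~\ref{gadget}, every lattice point of $B$ with non-zero image in $L \oplus L$ lies in one of the $24$ sets. The images of a basis must generate $L \oplus L$, so up to sign they include all twelve vectors $g_i,g_i'$. Hence, up to signs, a basis contained in $B$ consists of vectors $g_i + x_i$ and $g_i' + x_i'$ with $x_i \in F_i \cap \Z^2$ and $x_i' \in F_i' \cap \Z^2$. The integral combinations of these twelve vectors that lie in the summand $\Z^2$ are generated by
\begin{equation} \label{tworelations}
\sum_i \mu_ix_i = (1,2Y) \qquad \text{and} \qquad \sum_i \mu_ix_i' = (X,2T+1).
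\end{equation}
Here $Y$ ranges over the integers in $[0,T_1]$, $X$ over the even integers in $[X_0,X_1]$, and $T$ over the integers in $[T_0,T_1]$. So the twelve vectors form a basis if and only if $2T + 1 - 2XY = \pm 1$, that is, if and only if $XY \in \{T,T+1\}$. By Lemma~\ref{multiples} this can be achieved exactly when the congruence has a solution in the given range. \hfill $\blacksquare$\\

For the cube, the dimensions $6 \leq n \leq 11$ remain undecided. The method of Section~\ref{section_square} does not reach them, because Lemma~\ref{containsbasis} fails for $m = 4$. To see this, let $A$ consist of $0$ and the images of $\pm e_1, \dots, \pm e_5$ in $\Z^5/\Z(2,2,2,3,3)$. This set generates the lattice but contains no basis, and the computation in Lemma~\ref{gadget} shows that $0$ is the only interior lattice point of its convex hull. We expect that the bound $12$ can be lowered by replacing the two copies of $L$ with a single smaller configuration that has two independent relations.

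\small

\begin{thebibliography}{99}

\bibitem{ACKS} A.~Alajmi, S.~Chakraborty, Z.~Kaplan and J.~Soprunova, \emph{Lattice size in higher dimension}, arXiv preprint.

\bibitem{AS} A.~Alajmi and J.~Soprunova, \emph{Lattice size of width one lattice polytopes in $\R^3$}, arXiv preprint.

\bibitem{BS} J.~Bl\"omer and J.-P.~Seifert, \emph{On the complexity of computing short linearly independent vectors and short bases in a lattice}, Proc.\ 31st ACM Symposium on Theory of Computing (1999), 711--720.

\bibitem{CC} W.~Castryck and F.~Cools, \emph{The lattice size of a lattice polygon}, J.\ Combin.\ Theory Ser.\ A \textbf{136} (2015), 64--95.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{A lattice without a basis of minimal vectors}, Mathematika \textbf{42} (1995), 175--177.

\bibitem{HS} A.~Harrison and J.~Soprunova, \emph{Lattice size and generalized basis reduction in dimension three}, Discrete Comput.\ Geom.\ \textbf{67} (2022), 287--310.

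\bibitem{HST} A.~Harrison, J.~Soprunova and P.~Tierney, \emph{Lattice size of plane convex bodies}, SIAM J.\ Discrete Math.\ \textbf{36} (2022), 92--102.

\bibitem{harvey} W.~Harvey, \emph{Computing two-dimensional integer hulls}, SIAM J.\ Comput.\ \textbf{28} (1999), 2285--2299.

\bibitem{iwaniec} H.~Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math.\ \textbf{11} (1978), 225--231.

\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra Jr.\ and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math.\ Ann.\ \textbf{261} (1982), 515--534.

\bibitem{lenstra} H.~W.~Lenstra Jr., \emph{Integer programming with a fixed number of variables}, Math.\ Oper.\ Res.\ \textbf{8} (1983), 538--548.

\bibitem{MA} K.~L.~Manders and L.~Adleman, \emph{NP-complete decision problems for binary quadratics}, J.\ Comput.\ System Sci.\ \textbf{16} (1978), 168--184.

\bibitem{schicho} J.~Schicho, \emph{Simplification of surface parametrizations --- a lattice polygon approach}, J.\ Symbolic Comput.\ \textbf{36} (2003), 535--554.

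\end{thebibliography}

\end{document}
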